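\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{CAUSAL WAVE EQUATIONS FOR THE MASSIVE SPINNING PARTICLE
IN ANY DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which spins $\lambda=(\lambda_1,\dots,\lambda_r)$ of a massive
particle in $d\ge5$ dimensions admit a causal wave equation in external
fields. For even $d$ such equations are constructed on arbitrary
backgrounds whenever $\lambda_1-\lambda_r\le1$. Conversely, without assuming
unitarity, parity or an action principle, we prove that causality bounds
$\lambda_1-\lambda_r$ by an absolute constant for even $d$ and implies
$\lambda_1\le4$ for odd $d$. On vacuum backgrounds the admissible spins are
found exactly for $d=5$, for symmetric tensors and for unitary couplings.
\end{abstract}

\section{Introduction}

Fierz and Pauli \cite{FP} noticed in 1939 that the wave equations of a
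massive higher spin particle may become incompatible when an external field
is switched on. Buchdahl \cite{Bu1} met the same difficulty in curved
space-time. Velo and Zwanziger \cite{VZ} then showed that compatible
equations may still propagate signals faster than light.

Classical mechanics is more tolerant. Lyakhovich, Sharapov and Shekhter
\cite{LSS1} used the orbit method to construct a massive particle of
arbitrary integer spin in any dimension. They quantized the free model and
coupled the classical one to gravity and electromagnetism, with no
restriction on the spin. Half-integer spins were added in \cite{LSS2}, and
general orbits are treated in \cite{BJO}. This leaves the question of when
the {\it interacting} particle has a quantum counterpart, that is, a causal
wave equation with the right number of degrees of freedom.

In four dimensions such equations exist for every spin. The chiral Lorentz
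representations remain irreducible under rotations, so that no constraints
are needed. This fact underlies the equations of Hurley \cite{Hurley}, their
curved versions \cite{Bu2}, and the chiral approach of Ochirov and Skvortsov
\cite{OS}. The price is the loss of parity and of a real action. The same
device applies at once to rectangular Young diagrams of maximal height in any
even dimension. Apart from these, the causal equations known to us in $d\ge5$
are those of spinors and $p$-forms, including the self-dual ones \cite{TPN},
and, on restricted backgrounds, those of spins $3/2$ and $2$ \cite{BGP}.
Massless chiral fields in higher dimensions were studied in \cite{Basile},
and cubic gravitational couplings of massive mixed-symmetry fields in
\cite{Camp}.

In the opposite direction, Afkhami-Jeddi, Kundu and Tajdini \cite{AKT}
applied the shock wave argument of \cite{CEMZ} to exclude symmetric tensors
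of spin greater than two. They use positivity of the eikonal phase in a
unitary theory. Such reasoning cannot decide whether equations of the chiral
type exist, as the four-dimensional examples show.

Our aim is to settle this question, for all Young diagrams and both
statistics, up to a bounded distance in the space of spins. In every even
dimension we find causal equations for the diagrams of maximal height whose
rows differ by at most one box. We then show that every causal spin lies
within a bounded distance of these, and that in each odd dimension $d\ge5$
there are only finitely many causal spins. Thus the chiral description of
arbitrary spin has no extension beyond $d=4$. The main point is that without
unitarity the eikonal matrix need not be trivial, but it must be triangular,
and this already conflicts with locality.

Sec.~2 gives the definitions and states the results. The causal equations are
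constructed in Sec.~3. In Sec.~4 we prove the triangularity of the eikonal
matrix, and in Sec.~5 we combine it with rotational covariance. The bounds on
the spin are derived in Sec.~6, and the sharp cases are treated in Sec.~7.
The last section lists what remains open.

\section{Wave equations and causality}

The signature is $(-+\dots+)$, the mass is $m>0$, and $r=[(d-1)/2]$. The spin
is a highest weight $\lambda=(\lambda_1,\dots,\lambda_r)$ of $G=Spin(d-1)$,
with entries all integer or all half-integer. For odd $d$ the last entry may
be negative. For bosons the $\lambda_i$ are the row lengths denoted by $l_i$
in \cite{LSS1}. We write $E$ for the corresponding representation.

A {\it covariant wave equation} is a linear system ${\cal L}_g\Phi=0$, where
$\Phi$ takes values in a finite sum $V=\bigoplus V_\alpha$ of
finite-dimensional representations of $Spin(d-1,1)$. The operator
${\cal L}_g$ has finite order. It is built from covariant derivatives,
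invariant tensors, and the curvature with finitely many of its derivatives,
on which it may depend in any smooth way. Auxiliary fields, constraints and
non-minimal terms are all allowed. For $g=\eta+h$ we use the symmetric
vielbein and write ${\cal L}_g={\cal L}_0+{\cal L}_1[h]+\dots$

We call the equation a {\it causal equation of spin $\lambda$} on a class of
backgrounds, containing the Ricci-flat ones, if three conditions hold.

\begin{itemize}
\item[(i)] {\it Free limit.} There is a covariant differential operator
${\cal M}$ with ${\cal M}{\cal L}_0=\square-m^2$, and the plane wave
solutions at rest form the representation $E$.

\item[(ii)] {\it No loss of states.} For every linearized vacuum field $h$
and every free solution $\Phi_0$, the equation
${\cal L}_0\Phi_1+{\cal L}_1[h]\Phi_0=0$ is locally solvable.

\item[(iii)] {\it Causality.} There are a covariant differential operator
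${\cal K}_g$ and integers $t_\alpha$ such that, on the given backgrounds,
\begin{equation}\label{leray}
{\cal K}_g{\cal L}_g=\square_g+Q_g\,,\qquad
{\rm ord}\,(Q_g:V_\gamma\to V_\alpha)\le 1+t_\gamma-t_\alpha\,.
\end{equation}
A block whose allowed order is negative vanishes.
\end{itemize}

Condition (ii) is automatic for a square system with nonzero determinant.
For $t_\alpha=0$, condition (iii) is the usual test for the absence of the
Velo--Zwanziger pathology (see, e.g., \cite{CRS}): once the constraints are
substituted, the principal part must be the d'Alembertian. The Leray weights
$t_\alpha$ \cite{Leray} allow in addition triangular terms of any order. One
may also adjoin derivatives of $\Phi$ as new fields before applying the test.

Let $d\ge5$. We shall prove the following.

\medskip\noindent{\bf A.} {\it Suppose that $\lambda_1-\lambda_r\le1$ if $d$
is even, or that $\lambda_1\le1$ if $d$ is odd. Then there is a minimally
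coupled first-order causal equation of spin $\lambda$ on arbitrary
gravitational and electromagnetic backgrounds. On a globally hyperbolic
space-time its Cauchy problem is uniquely solvable, with $2\dim E$ freely
specifiable functions as data, however strong the fields are.}

\medskip\noindent{\bf B.} {\it If a causal equation of spin $\lambda$ exists
on Ricci-flat backgrounds, then}
\begin{equation}\label{bounds}
\lambda_1+3|\lambda_r|\le4\quad(d\ \mbox{odd}),\qquad\quad
\lambda_1-\lambda_r\le C\quad(d\ \mbox{even}),
\end{equation}
{\it where $C$ is an absolute constant. For $d\ge8$ even one has
$\lambda_2-\lambda_r\le4$ and $\lambda_1-\lambda_2\le11$.}

\medskip\noindent{\bf C.} {\it If $d=5$ or $\lambda=(s,0,\dots,0)$, a causal
equation on Ricci-flat backgrounds exists if and only if}
\begin{equation}\label{sharp}
\lambda_1+|\lambda_2|\le2\,.
\end{equation}
{\it For any $d\ge5$ and any $\lambda$, the same inequality is necessary and
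sufficient for the existence of such an equation with a unitary coupling, as
defined in Sec.~7.}

\section{Minimal coupling and the Cauchy problem}

We look for covariant matrices $\beta^a$ on $V$ such that
$\beta(p)=\beta^ap_a$ obeys Harish-Chandra's cubic relation \cite{HC}
\begin{equation}\label{cubic}
\beta(p)^3=p^2\beta(p)\,.
\end{equation}
Its four-dimensional solutions were studied by Hurley and Sudarshan
\cite{Hurley}. That a diagonalizable $\beta^0$ leads to causal propagation in
an electromagnetic field goes back to Amar and Dozzio \cite{AD}. The blocks
of $\beta^a\nabla_a$ will be Stein--Weiss gradients, whose Riemannian theory
is developed in \cite{Branson}.

Let $d=2r+2$. Every spin with $\lambda_1-\lambda_r\le1$ can be written as
\[
\lambda^{(k)}=(\underbrace{s+1,\dots,s+1}_{k},s,\dots,s),\qquad
0\le k\le r-1,\quad s=0,\tfrac12,1,\dots
\]
Let $V_k$, $0\le k\le r$, be the Lorentz representation whose highest weight
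has $k$ entries $s+1$ followed by $r+1-k$ entries $s$. By the branching rule,
its restriction to $G$ is $\lambda^{(k-1)}\oplus\lambda^{(k)}$, the first
term being absent for $k=0$. Hence $V_k$ and $V_{k+1}$ have exactly one spin
in common, namely $\lambda^{(k)}$.

Put $V=V_k\oplus V_{k+1}$. Each summand occurs in the product of the other
with the vector representation. Take the two Clebsch--Gordan maps as the
off-diagonal blocks of $\beta^a$. For a unit timelike vector $\tau$, the
matrix $\beta(\tau)$ commutes with rotations, so it vanishes outside the two
copies of $\lambda^{(k)}$. Neither block of $\beta(\tau)$ is zero, because
the Lorentz orbit of $\tau$ spans the vector space. We may therefore rescale
one block so that $\beta(\tau)^2=-1$ on both copies. This gives
(\ref{cubic}) for timelike $p$, and hence for all $p$. The kernel of
$i\beta(\tau)+1$ is a single copy of $\lambda^{(k)}$.

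For $s=0$ these are the Duffin--Kemmer--Petiau matrices, and for $k=0$ they
are the direct analogue of Hurley's. The other cases appear to be new. They
include all the spins $(s+1,s)$ in six dimensions and three infinite series
in ten.

For odd $d$ the spins with $\lambda_1\le1$ are covered by known solutions of
(\ref{cubic}). These are the Dirac matrices, the above construction on
$k$-forms and $(k+1)$-forms with $k<r$, and
$\beta(p)\propto *(p\wedge\cdot)$ on $r$-forms \cite{TPN}. In the first and
last cases the sign of $\beta$ fixes that of $\lambda_r$.

Now let $\nabla$ include the Levi-Civita connection and the electromagnetic
potential, and set
\begin{equation}\label{eq}
{\cal L}=\hat\beta+m\,,\qquad \hat\beta=\beta^a\nabla_a\,,\qquad
{\cal K}=\hat\beta-m+\frac1m(\square-\hat\beta^2)\,.
\end{equation}
Multiplying out, we find
\begin{equation}\label{KL}
{\cal K}{\cal L}=\square-m^2+\frac1m(\square\hat\beta-\hat\beta^3)\,,\qquad
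{\cal L}{\cal K}=\square-m^2+\frac1m(\hat\beta\square-\hat\beta^3)\,.
\end{equation}
In each bracket the totally symmetric part of the coefficient of
$\nabla_a\nabla_b\nabla_c$ vanishes by (\ref{cubic}). What remains is a sum
of commutators and has order at most one. Thus (i)--(iii) hold with
$t_\alpha=0$ on every background.

To count the degrees of freedom, take a smooth spacelike Cauchy surface
$\Sigma$. Let $\tau$ be the unit normal of a Gaussian foliation near
$\Sigma$, and write $\beta_\tau=\beta(\tau)$. Then $\Pi=-\beta_\tau^2$ is a
projector of rank $2\dim E$, and $\Pi'=1-\Pi$ annihilates $\beta_\tau$.
Substitute $p=\tau+a$ with $a\perp\tau$ in (\ref{cubic}) and multiply by
$\Pi'$ on both sides. The terms linear and quadratic in $a$ give
\begin{equation}\label{pp}
\Pi'\beta(a)\Pi'=0\,,\qquad \Pi'\beta(a)\beta_\tau\beta(a)\Pi'=0\,.
\end{equation}
If $\chi=\Pi'\chi$ and $\theta_{ij}=\theta_{ji}$ is the extrinsic curvature,
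it follows that
\[
\Pi'\beta^i\nabla_i\chi=\Pi'\beta^i(\nabla_i\Pi')\chi
=\theta_{ij}\Pi'\beta^i\beta_\tau\beta^j\chi=0\,.
\]
The equation ${\cal L}\Phi=0$ is therefore equivalent to
\begin{equation}\label{split}
m\Pi'\Phi=-\Pi'\beta^i\nabla_i(\Pi\Phi)\,,\qquad
\beta_\tau\nabla_\tau\Phi=\Pi(\beta^i\nabla_i+m)\Phi\,.
\end{equation}
The first relation eliminates $\Pi'\Phi$, and the second is then an evolution
equation for $\Pi\Phi$. So any data $\Pi\Phi|_\Sigma$ determine a unique
formal Taylor series off $\Sigma$ which solves the equation.

On a globally hyperbolic manifold, an operator of the form $\square$ plus
first-order terms has a well-posed Cauchy problem with propagation inside the
light cone. It also has retarded and advanced Green operators \cite{BGPf}.
Applied to ${\cal K}{\cal L}$, this proves uniqueness and causal dependence
on the data.

For existence, take compactly supported data and a compactly supported smooth
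$\tilde\Phi$ with the above Taylor series. Then
${\cal L}\tilde\Phi=f_++f_-$, with $f_\pm$ smooth and supported to the future
and to the past of $\Sigma$. If $G_\pm$ are the Green operators of
${\cal L}{\cal K}$, the required solution is
$\tilde\Phi-{\cal K}(G_+f_++G_-f_-)$. General data are handled by a partition
of unity. This proves {\bf A}.

\section{The gravitational vertex at high energy}

From now on we consider an arbitrary causal equation on Ricci-flat
backgrounds. We denote by $a\wedge b$ the Lorentz generator
$v\mapsto a(b\cdot v)-b(a\cdot v)$, and also its action on $V$. Complex
momenta are allowed.

Take a free solution $ue^{ipx}$ and a plane gravitational wave
\[
h_{ab}=n_an_be^{ikx}\,,\qquad n^2=k^2=n\cdot k=0\,.
\]
Let ${\cal L}_1(p,k,n)$ be the corresponding symbol, and define the vertex
\[
\Gamma(p,k,n)={\cal M}(p+k)\,{\cal L}_1(p,k,n)\,.
\]
It is a Lorentz covariant matrix polynomial, {\it quadratic in $n$}. Applying
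${\cal L}_0{\cal M}$ to the equation in (ii), we obtain
\begin{equation}\label{ward}
{\cal L}_0(p+k)\,\Gamma u+2(p\cdot k)\,{\cal L}_1u=0\,.
\end{equation}
For $p\cdot k\ne0$ this says that $\Gamma u/(2p\cdot k)$ is the amplitude of
a first-order correction $\Phi_1$. For $p\cdot k=0$ it says that $\Gamma$
maps free states of momentum $p$ to free states of momentum $p+k$.

Let $p=m\tau$, so that $u\in E\subset V$. Choose a real unit vector
$e\perp\tau$ and a complex null vector $q\perp\tau,e$, and put $n=\tau+e$.
Both $\exp(\tau\wedge q/m)$ and $\exp(n\wedge q/m)$ carry $p$ to $p+q$. We
can thus define two operators on $E$ by
\begin{equation}\label{AO}
\Gamma(p,q,n)|_E=m^2e^{\tau\wedge q/m}A(q,e)=m^2e^{n\wedge q/m}O(q,e)\,.
\end{equation}
The generators $\tau\wedge q$ and $e\wedge q$ are nilpotent and commute.
Hence $A$ and $O$ are polynomial in $q$, and
\begin{equation}\label{AYO}
A=e^{Y}O\,,\qquad Y=e\wedge q/m\,.
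\end{equation}
The operator $A$ is covariant under $G$ and has degree at most two in $e$.
The operator $O$ is the eikonal matrix in the light-front basis, normalized
to one for a scalar.

To use causality, apply the boost $\Lambda_\kappa=\kappa^{\bf b}$ in the
$(\tau,e)$ plane, with $\Lambda_\kappa n=n/\kappa$ and $\kappa\to\infty$. Put
$p_\kappa=\Lambda_\kappa p$ and $k=q+\omega n$. Then
$p_\kappa\cdot n=-m\kappa$ and $p_\kappa\cdot k=-m\kappa\omega$. The metrics
$\eta+\epsilon\,{\rm Re}\,h$ and $\eta+\epsilon\,{\rm Im}\,h$ are exact
vacuum pp-waves, so (\ref{leray}) can be expanded to first order in $h$. Let
$W_0$ and $W_1$ be the symbols of its right-hand side at orders zero and one.

Let $\bf t$ act on $V_\alpha$ as the number $t_\alpha$, and introduce the
norm $\|v\|_\kappa=|\kappa^{\bf t}v|$. In the associated operator norm, the
order bounds in (\ref{leray}) give
\begin{equation}\label{est}
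\begin{array}{c}
W_0(p_\kappa+k)=2m\kappa\,(\omega+S(\omega))\,,\qquad
W_1=m^2\kappa^2+{\cal O}(\kappa)\,,\\[2mm]
\|S(0)\|\le c\,,\qquad S(\omega)-S(0)={\cal O}(1/\kappa)\,.
\end{array}
\end{equation}
Here $S(\omega)=(m^2+Q_\eta(p_\kappa+k))/2m\kappa$, the constant $c$ does not
depend on $\kappa$, and the estimates are uniform for bounded $\omega$. The
leading term of $W_1$ comes from $-h^{ab}\partial_a\partial_b$.

The first-order correction satisfies $W_0\Phi_1+W_1\Phi_0=0$. With
$u_\kappa=\Lambda_\kappa u$ this reads
\[
\omega^{-1}\Gamma(p_\kappa,q+\omega n,n)\,u_\kappa
=(\omega+S(\omega))^{-1}W_1u_\kappa
\]
on the circle $|\omega|=2c+1$, for large $\kappa$. Integrate around this
circle. The vertex is polynomial in $\omega$, and
$\oint(\omega+S(0))^{-1}d\omega=2\pi i$. Therefore
\[
\Gamma(p_\kappa,q,n)\,u_\kappa=m^2\kappa^2\,(1+{\cal O}(1/\kappa))\,u_\kappa\,.
\]
By covariance the left-hand side equals
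$m^2\kappa^2e^{n\wedge q/m\kappa}\Lambda_\kappa Ou$. The exponential
preserves each $V_\alpha$, so it too is $1+{\cal O}(1/\kappa)$. We arrive at
\begin{equation}\label{growth}
|\kappa^{{\bf t}+{\bf b}}(O-1)u|\le{\rm const}\cdot\kappa^{-1}
|\kappa^{{\bf t}+{\bf b}}u|\,.
\end{equation}

Let $H=Spin(d-2)$ be the stabilizer of $e$ in $G$. We shall use the following
consequence of the Gelfand--Tsetlin formulas \cite{GT}. An irreducible
representation of $Spin(N)$ restricts to $Spin(N-1)$ without multiplicities.
The highest weights that occur are those interlacing the original one, and
they fill a rectangular box. The generators outside $so(N-1)$ connect two
distinct components if and only if their weights are at distance one. Here
and below $|\mu-\mu'|=\sum_i|\mu_i-\mu'_i|$, and $\prec$ denotes interlacing.
In particular $E=\bigoplus_{\mu\prec\lambda}E_\mu$ under $H$. We denote the
orthogonal projectors by $P_\mu$.

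For $0\ne u\in E$, let $w(u)$ be the largest eigenvalue of ${\bf t}+{\bf b}$
occurring in $u\in V$. This operator commutes with $H$, so each subspace
$\{w\le j\}$ is a sum of some of the $E_\mu$. Thus $w$ becomes a function of
$\mu$, whose values differ by integers. The generators $e\wedge a$,
$a\perp\tau,e$, change the eigenvalue of $\bf b$ by $\pm1$, and they connect
any two neighbouring components. Together with (\ref{growth}) this gives
\begin{equation}\label{tri}
|w(\mu)-w(\mu')|\le|\mu-\mu'|\,,\qquad
(O-1)E_\mu\subset\bigoplus_{w(\mu')<w(\mu)}E_{\mu'}\,.
\end{equation}
So the eikonal matrix is triangular with unit diagonal, in an order which is
the same for all $q$. In particular $O=1$ at $q=0$, where it commutes with
$H$. We write $O=1+O_1+O_2+\dots$, with $O_j$ homogeneous of degree $j$ in
$q$.

\section{The angular condition}

It remains to exploit the fact that $A$ is quadratic in $e$. This is a
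gravitational analogue of the angular condition of Dashen and Gell-Mann
\cite{DGM}.

Fix a real unit vector $f\perp\tau,e$ and take $q\perp f$. Nonzero null
vectors of this kind exist precisely when $d\ge5$, which is why four
dimensions escape the argument. Put $e_\pm=e\pm if$ and $J=-i\,e\wedge f$.
Let $T_k\subset E$ be the sum of the eigenspaces of $J$ with eigenvalues at
least $\lambda_1-k$.

Rotations in the $(e,f)$ plane fix $q$ and turn $A$ into a trigonometric
polynomial of degree at most two. So $A$ changes the eigenvalue of $J$ by at
most two. Now write
\[
Y=X+Z\,,\qquad X=-i\,f\wedge q/m\,,\qquad Z=e_+\wedge q/m\,.
\]
These operators commute. The first belongs to the complexified Lie algebra
$\mathfrak h$ of $H$, and the second preserves every $T_k$. From (\ref{AYO})
and its adjoint we get
\begin{equation}\label{ang}
e^{X}O(q)\,T_k\subset T_{k+2}\,,\qquad
O(-\bar q)^\dagger e^{X}\,T_k\subset T_{k+2}\,.
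\end{equation}
Both inclusions hold separately at each order in $q$.

Let $L=Spin(d-3)$ be the stabilizer of $e$ and $f$, and decompose
$E_\mu=\bigoplus_{\nu\prec\mu}E_{\mu\nu}$ under $L$. The top eigenspace $T_0$
is irreducible under $L$. With a suitable orientation its highest weight is
\[
\nu^*=(\lambda_2,\dots,\lambda_{r-1},|\lambda_r|)\,.
\]
Put $D(\nu)=|\nu-\nu^*|$. The space $E$ is generated from $T_0$ by the
lowering operators $e_-\wedge a=e_+\wedge a-2if\wedge a$, $a\perp\tau,e,f$.
Hence $T_{k+1}=T_k+\mathfrak hT_k$. It follows that $P_\mu T_0\ne0$ for every
$\mu$, and the Gelfand--Tsetlin rule for $H\supset L$ gives
\begin{equation}\label{PT}
P_\mu T_k=\bigoplus_{\nu\prec\mu,\ D(\nu)\le k}E_{\mu\nu}\,.
\end{equation}

We need one more property of the same rule:
\begin{itemize}
\item[$(*)$] {\it If $\nu,\nu'\prec\mu$ and $j=|\nu-\nu'|$, then for some
null $q\perp\tau,e,f$ the operator $X^j$ has a nonzero block
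$E_{\mu\nu}\to E_{\mu\nu'}$.}
\end{itemize}
Indeed, following a shortest path from $\nu$ to $\nu'$, we see that this
block of $(f\wedge a_1)\cdots(f\wedge a_j)$ is not identically zero. It is
symmetric in the $a_i$, since a product of fewer than $j$ generators cannot
connect $\nu$ with $\nu'$. It is traceless, since the contraction of two
factors commutes with $L$ and so does not change $\nu$. A symmetric traceless
tensor in two or more dimensions is determined by its values on null vectors,
which proves $(*)$.

Let $B(\nu)=\{\mu:\nu\prec\mu\prec\lambda\}$. Suppose that $\mu$ is a maximum
point of $w$ on $B(\nu)$. By (\ref{PT}), every vector of $E_{\mu\nu}$ has the
form $P_\mu v$ with $v\in T_{D(\nu)}$ of $L$-type $\nu$. Such a $v$ has
components only in the $E_{\mu'}$ with $\mu'\in B(\nu)$. Triangularity then
gives
\[
P_\mu e^XOv=e^XP_\mu Ov=e^XP_\mu v\,.
\]
At a minimum point we get in the same way
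$P_\mu O(-\bar q)^\dagger e^Xv=e^XP_\mu v$, since $O^\dagger-1$ raises $w$.
In both cases (\ref{ang}) implies
$e^XE_{\mu\nu}\subset P_\mu T_{D(\nu)+2}$ for all $q$. Comparing with
(\ref{PT}) and $(*)$, we obtain a condition that involves $w$ alone:

\medskip\noindent{\it If $\mu$ is a maximum or a minimum point of $w$ on
$B(\nu)$, then}
\begin{equation}\label{key}
D(\nu')\le D(\nu)+2\qquad\mbox{\it for all }\ \nu'\prec\mu\,.
\end{equation}

\section{Restrictions on the spin}

{\it Odd dimensions.} For $d=2r+1$ the interlacing conditions are
\[
\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{r-1}\ge|\lambda_r|\,,\qquad
\mu_1\ge\nu_1\ge\mu_2\ge\dots\ge\mu_{r-1}\ge|\nu_{r-1}|\,.
\]
Put $a_i=\lambda_i-|\lambda_{i+1}|$ for $i<r$, so that
$|a|=\lambda_1-|\lambda_r|$. Write $\mu_i=\lambda_i-c_i$ with $0\le c\le a$
componentwise. We regard $w$ as an integer function of $c$, normalized by
$w(0)=0$.

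For $0\le b\le a$ take $\nu_i=\lambda_i-b_i$. Then $B(\nu)=\{c\le b\}$ and
$D(\nu)=|a|-|b|$. For $\nu'=(\mu_1,\dots,\mu_{r-2},-\mu_{r-1})$ we have
$D(\nu')=|a|-|c|+2|\lambda_r|$. By (\ref{key}), every extremum $c$ of $w$ on
$\{c\le b\}$ satisfies
\begin{equation}\label{rho}
|b-c|\le\rho\,,\qquad\rho=2-2|\lambda_r|\,.
\end{equation}
Taking $b=0$ shows that $\rho$ is $0$, $1$ or $2$. If $|b|>\rho$, the origin
is not an extremum. Then $w$ takes a positive and a negative value within
distance $\rho$ of $b$, and the first relation in (\ref{tri}) yields
\begin{equation}\label{wb}
|w(b)|\le\rho-1\qquad\mbox{for}\quad|b|>\rho\,.
\end{equation}

We claim that no $b$ has $|b|=2\rho+1$. For $\rho=0$ this is immediate from
(\ref{wb}). For $\rho=1$ and $|b|=3$, the maximum is positive and is attained
at some $|c|\ge2$, where (\ref{wb}) gives $w=0$.

For $\rho=2$ and $|b|=5$, the extrema lie at $|c|\ge3$ and so equal $\pm1$.
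Points with $|c|\le2$ are not extrema, hence $w=0$ at all of them. Choose
$b'\le b$ with $|b'|=3$. On $\{c\le b'\}$ the function $w$ must take both
signs, yet it can be nonzero only at $b'$. This proves the claim.

Thus $|a|\le2\rho$, which is the inequality $\lambda_1+3|\lambda_r|\le4$.

\medskip
{\it Even dimensions.} For $d=2r+2$ the conditions are
\[
\lambda_1\ge\mu_1\ge\dots\ge\lambda_r\ge|\mu_r|\,,\qquad
\mu_1\ge\nu_1\ge\dots\ge\nu_{r-1}\ge|\mu_r|\,.
\]
Let $\mu$ be a global maximum of $w$. Apply (\ref{key}) with $\nu=\nu^*$,
first to $\nu'=(\mu_1,\dots,\mu_{r-1})$ and then to
$\nu'=(\mu_2,\dots,|\mu_r|)$. This gives
\[
\sum_{i=1}^{r-1}(\mu_i-\lambda_{i+1})\le2\,,\qquad
\sum_{i=2}^{r}(\lambda_i-|\mu_i|)\le2\,.
\]
Adding the two, we find $\lambda_2-\lambda_r\le4$.

To bound the first row, take $\nu_1=\lambda_1-b$ with
$0\le b\le\lambda_1-\lambda_2$. If $r\ge3$, put also $\nu_i=\lambda_{i+1}$
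for $1<i<r-1$, and $\nu_{r-1}=0$ or $1/2$ according to the statistics. Then
\[
B(\nu)=\{\lambda_1-b\le\mu_1\le\lambda_1\}\times B'\,,
\]
where $B'$ does not depend on $b$. Its diameter $\Delta$ is at most
$\lambda_2-\lambda_r+1\le5$ for $r\ge3$, and equals $2\lambda_2$ for $r=2$.

Let $\nu'$ be $\nu$ with its first entry replaced by $\mu_1$. Then
(\ref{key}) shows that all extrema lie in the three layers
$\mu_1\le\nu_1+2$. This has two consequences. First,
$\max w-\min w\le\Delta+2$ on $B(\nu)$. Second, increasing $b$ by three
raises the maximum and lowers the minimum by at least one each. Hence
\begin{equation}\label{row}
2\left[\frac{\lambda_1-\lambda_2}{3}\right]\le\Delta+2\,,
\end{equation}
where the brackets denote the integer part. For $d\ge8$ we obtain
$\lambda_1-\lambda_2\le11$.

\medskip
{\it Six dimensions.} Here (\ref{row}) gives only
$\lambda_1-\lambda_2\le3\lambda_2+5$. To finish the proof of {\bf B} it
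suffices to show that $\lambda_1-\lambda_2$ and $\lambda_2$ cannot both
exceed a certain absolute constant.

Now $G=Spin(5)$, with complexified Lie algebra $\mathfrak g$, and
$H=SU(2)\times SU(2)$. Label $E_\mu$ by the dimensions
$\ell_\pm=\mu_1\pm\mu_2+1$ of the two $SU(2)$ factors. The centre of
$U(\mathfrak h)$ is generated by two elements $c_\pm$ with eigenvalues
$\ell_\pm^2$.

Fix $j\in\{1,2,3\}$. The coefficients of $O_j$ form a symmetric traceless
tensor operator of $H$, with orthonormal components $R_i$. It shifts $\ell$
by $\delta\in\{-j,-j+2,\dots,j\}^2$. By (\ref{AYO}), $O_j(q,e)$ is
$G$-covariant, of degree $j$ in $q$ and at most $j+2$ in $e$. So the $R_i$
involve only a fixed finite list of $G$-types in ${\rm End}\,E$.

By Kostant's theorem \cite{Kostant}, $U(\mathfrak g)$ is the product of its
centre and a subspace containing each $G$-type with finite multiplicity. The
$R_i$ can therefore be lifted $H$-equivariantly to a finite-dimensional
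subspace of $U(\mathfrak g)$ which depends neither on $\lambda$ nor on the
equation. The $H$-invariants of $U(\mathfrak g)$ are generated by the centres
of $U(\mathfrak g)$ and $U(\mathfrak h)$ \cite{Knop}. Consequently
$\sum_iR_i^\dagger c_+^kc_-^{k'}R_i$, for $0\le k,k'\le j$, acts on $E_\mu$
as a polynomial $F_{kk'}(\ell_+^2,\ell_-^2)$ whose degree is bounded by an
absolute constant.

Let $N_\delta(\ell)\ge0$ be the scalar by which
$\sum_iR_i^\dagger P_{\ell+\delta}R_i$ acts on the component $\ell$. It
vanishes exactly when the block $\ell\to\ell+\delta$ of $O_j$ vanishes for
all $q$. We have
\begin{equation}\label{vand}
\sum_\delta N_\delta(\ell)\,(\ell_++\delta_+)^{2k}(\ell_-+\delta_-)^{2k'}
=F_{kk'}(\ell_+^2,\ell_-^2)\,.
\end{equation}
For $\ell_\pm>3$ this is a nondegenerate Vandermonde system. Its solution is
a set of rational functions of bounded degree. The system is unchanged when
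$\ell$ and $\delta$ change sign, so these functions obey
$N_{-\delta}(\ell)=N_\delta(-\ell)$.

Triangularity requires $N_\delta(\ell)N_{-\delta}(\ell+\delta)=0$ whenever
both components occur. If $\lambda_1-\lambda_2$ and $\lambda_2$ are large
enough, this holds on a square grid in $(\mu_1,\mu_2)$ whose side exceeds the
degree of the numerator. Then one factor vanishes identically, and by the
symmetry both do. Hence $O_1$, $O_2$ and $O_3$ annihilate every $E_\mu$ with
$\mu_1\ge\lambda_2+3$.

Now take $\nu=\lambda_1-3\ge\lambda_2+3$ and $v\in T_{D(\nu)}$ of type $\nu$.
The third order of (\ref{ang}) reduces to $X^3v\in T_{D(\nu)+2}$. This
contradicts (\ref{PT}) and $(*)$ for $\mu=\lambda$, $\nu'=\lambda_1$.
Statement {\bf B} is proved.

\section{Unitarity, symmetric tensors and five dimensions}

In each of the cases listed in {\bf C} we shall show that $O=1$.

Up to a real factor, $O(-i\partial)$ applied to the profile of a pp-wave is
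the interaction term of the light-front Hamiltonian. We call the coupling
{\it unitary} if this term is Hermitian, that is, if
$O(q)^\dagger=O(-\bar q)$. This holds for equations derived from a real
action: ${\cal L}_1$ is then self-adjoint, and on the mass shell ${\cal M}$
is a real multiple of the projector onto the physical states. For a unitary
coupling $O-1$ both lowers and raises $w$, so it vanishes.

In the other two cases gauge invariance takes the place of unitarity.
Consider the abelian algebra $\mathfrak u$ of generators $a\wedge q$ with
$a\perp\tau,q$. It fixes $p$ and $q$ and shifts $n$ by multiples of $q$. Such
a shift changes $h$ by an infinitesimal diffeomorphism $\xi$, and so changes
${\cal L}_1\Phi_0$ by $-{\cal L}_0(\delta_\xi\Phi_0)$. The resulting change
of $\Gamma u$ is proportional to $(p+q)^2+m^2=0$. Thus $O(q,e)$ commutes with
$\mathfrak u$.

The algebra $\mathfrak u$ is the nilradical of the parabolic subalgebra
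preserving the line of $q$. It generates $E$ from a lowest eigenspace, whose
dimension is that of $T_0$. If $d=5$ or $\lambda=(s,0,\dots,0)$, this
dimension is one. An operator commuting with a commutative algebra that has a
cyclic vector belongs to that algebra. So $O_j$ is a polynomial in
$\mathfrak u$. Rotations in the plane of ${\rm Re}\,q$ and ${\rm Im}\,q$ show
that it can be taken homogeneous of degree $j$.

In both cases $E$ has a nondegenerate invariant bilinear form. The $E_\mu$
are self-dual and inequivalent, hence mutually orthogonal for this form.
Transposition changes the sign of the generators, so $O_j^{\,t}=(-1)^jO_j$.
A strictly triangular matrix with this property is zero. Again $O=1$.

It follows that $A=e^Y$, and so $Y^3$ can change $J$ by at most two. This
means that $(e_+\wedge q)^3=0$ on $E$. Here $e_+\wedge q$ is a long root
vector of $so(d-1)$; for $d=5$ the two null directions of $q$ give the two
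simple factors. The highest power of such a root vector that can act
nontrivially is $\lambda_1+|\lambda_2|$. This proves that (\ref{sharp}) is
necessary. For unitary couplings it extends the restriction found in
\cite{AKT} for symmetric tensors to all diagrams and to fermions.

Conversely, (\ref{sharp}) allows only the forms, the spinors, and the spins
$(\frac32,\frac12,\dots,\pm\frac12)$ and $(2,0,\dots,0)$. Forms and spinors
have the standard real actions, whose equations are of the type considered in
Sec.~3. For the remaining two spins one takes the Rarita--Schwinger and
Fierz--Pauli actions \cite{BGP}. On Ricci-flat backgrounds the divergences
and traces of their equations give the usual constraints, and the equations
reduce to
\[
(\gamma^b\nabla_b\pm m)\psi_a=0\,,\qquad
(\square-m^2)\varphi_{ab}+2R_{acbd}\,\varphi^{cd}=0\,.
\]
So (i)--(iii) hold, and the proof of {\bf C} is complete. In five dimensions
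the answer consists of the nine representations $(j_L,j_R)$ of $Spin(4)$ with
$j_L,j_R\le1$.

\section{Concluding remarks}

The classical coupling of \cite{LSS1} can be written for every spin, but for
$d\ge5$ it seldom has a causal quantum counterpart. Arbitrarily high spins
occur only in even dimensions, and only within a bounded distance of the ray
$(s,\dots,s)$. Along this ray they do occur, and equation (\ref{eq})
describes them in any background. For the regular orbits of \cite{LSS1} all
rows have different lengths, so {\bf B} excludes every one of them once
$d\ge15$. In $d=6$, on the other hand, the regular spins $(s+1,s)$ form an
infinite causal series.

The results have three limitations. First, {\bf A} and {\bf B} leave a
bounded gap, which {\bf C} closes only in the cases listed there. For
example, we do not know whether the spin $(2,1,0)$ in $d=7$ admits a
non-unitary causal equation. The constants in {\bf B} are not claimed to be
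optimal, and for $d=6$ we have not computed one.

Second, causality has been understood in the sense of (\ref{leray}). The
proof uses this relation only to first order around flat space. It does not
cover equations that might be causal without being reducible to this form.

Third, the new equations with $\lambda_1+\lambda_2>2$ have non-unitary
gravitational couplings. By {\bf C}, no choice of auxiliary fields or
non-minimal terms can remove this feature while preserving (i)--(iii).

\end{document}
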